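\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Homomorphism thresholds of $K_{1,s,t}$:\\ the exact range of the formula $s/(1+s+t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Huang and Liu showed that the homomorphism threshold of $K_{1,s,t}$ equals $s/(1+s+t)$ when $s\le t$, $(t-s+1)^2\le s$ and $3s\ge 2t+2$. We remove the quadratic hypothesis and show that the last one cannot be relaxed: for $2\le s\le t$, the threshold equals $s/(1+s+t)$ \emph{if and only if} $3s\ge2t+2$. We also determine the threshold on the next line, $3s=2t+1$, where it is $2/5$ and exceeds the conjectured value. The upper bounds come from a sharp coloring theorem. If a random vertex set of $G$ always induces maximum degree at most $s-1$ and contains each vertex with probability at least $p>2/3$, then $\chi(G)\le s/p$.
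\end{abstract}

\section{Introduction}
An $H$-free graph of large minimum degree often has a description of bounded size. The \emph{homomorphism threshold} $\dhom(H)$ measures when this description can itself be taken $H$-free. It is the infimum of all $\gamma$ for which there is a finite $H$-free graph $F$ such that every $H$-free graph $G$ with $\delta(G)\ge\gamma|V(G)|$ has a homomorphism to $F$.

The chromatic threshold, which asks only for bounded chromatic number, is known for every $H$ by work of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}. Exact homomorphism thresholds are much scarcer. They were found for the triangle by \L uczak~\cite{Luczak}, for cliques by Goddard and Lyle~\cite{GL}, and for clique fans by Huang, Rong and Shangguan~\cite{HRS}; see the survey~\cite{HL}. The following theorem shows that $3$-chromatic graphs already have infinitely many thresholds.

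\begin{theorem}[Gishboliner, Huang and Liu~\cite{GHL}]\label{thm:GHL}
If $1\le s\le t$, then $\dhom(K_{1,s,t})\ge\max\{\frac13,\frac{s}{1+s+t}\}$. If also $(t-s+1)^2\le s$ and $3s\ge2t+2$, then $\dhom(K_{1,s,t})=\frac{s}{1+s+t}$.
\end{theorem}

They conjectured that their lower bound is always attained, and singled out $K_{1,6,8}$ as a case related to the Borodin--Kostochka conjecture.

\subsection{Homomorphism thresholds: the exact range}
The equality in Theorem~\ref{thm:GHL} needs $t<s+\sqrt s$. Our main result determines the threshold for all $t<3s/2$.

\begin{theorem}\label{thm:main}
Let $2\le s\le t$ be integers.
\begin{enumerate}[(i)]
\item If $3s\ge2t+2$, then $\dhom(K_{1,s,t})=\dfrac{s}{1+s+t}$.
\item If $3s=2t+1$, then $\dhom(K_{1,s,t})=\dfrac25$.
\item If $3s\le2t$, then $\dfrac{2s}{1+2s+2t}\le\dhom(K_{1,s,t})\le\dfrac25$.
\end{enumerate}
In particular, $\dhom(K_{1,s,t})=\frac{s}{1+s+t}$ if and only if $3s\ge2t+2$.
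\end{theorem}

Thus the conjecture of~\cite{GHL} is true whenever it predicts a value of at least $2/5$, and false whenever $s\ge2$ and $(3s-1)/2\le t\le2s-1$. For example, $\dhom(K_{1,3,4})=2/5$, whereas the prediction is $3/8$.

\subsection{From fractional covers to proper colorings}
A graph of maximum degree at most $s-1$ is $s$-colorable. Hence the hypothesis of the next theorem immediately bounds the \emph{fractional} chromatic number by $s/p$. We show that the chromatic number obeys the same bound.

\begin{theorem}\label{thm:color}
Let $s\ge1$ be an integer and let $p>2/3$. Suppose that a graph $G$ has a random vertex subset $S$ such that $\Delta(G[S])\le s-1$ in every outcome and $\PP(v\in S)\ge p$ for every vertex $v$. Then $\chi(G)\le s/p$.
\end{theorem}

Equality holds for $K_r$ with $s\le r<3s/2$ and $S$ a uniformly random $s$-set.

Theorem~\ref{thm:color} replaces the use of Brooks' theorem in~\cite{GHL}. The Borodin--Kostochka conjecture was recently proved by Wang~\cite{Wang} and by Rabern and Vlessis~\cite{RV}. It settles the case $\Delta(G)\le\lfloor s/p\rfloor+1$, which is enough for $K_{1,6,8}$, but in general $\Delta(G)$ can be close to $\frac43\cdot\frac sp$. This is the regime of Reed's conjecture~\cite{Reed}; see~\cite{Palette} for a recent local bound in that direction. Even the local form of Reed's conjecture, applied with the clique bound in Lemma~\ref{lem:local}(c), gives one color too many. We use none of these results.

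\subsection{Ideas and difficulties}
\paragraph{Lower bounds.}
We use the random gadget and the degree reservoirs of~\cite{GHL}, but arrange five reservoirs along a pentagon. Every bounded image then contains five cliques with prescribed joins, and we show that no way of overlapping them avoids $K_{1,s,t}$.

\paragraph{The coloring theorem.}
We group the colors in pairs and move an uncolored vertex around odd cycles. This is the partition method of Lov\'asz~\cite{Lovasz}, Catlin~\cite{Catlin} and Mozhan~\cite{Mozhan}; Kostochka~\cite{Kostochka} used pairs of colors for triangle-free graphs, and the word \emph{club} is taken from Cranston and Rabern~\cite{CR}. Potentials that count certain components, and counts over the reachable positions of an uncolored vertex, also appear in~\cite{RV,Wang}.

The difficulty is that different exchanges interfere with one another. We record the exchanges in a tree and use a potential that rewards components of odd order. The vertices able to enter a given cycle then form a clique blowup of that cycle. The Caro--Wei bound, applied to the complement of $S$, limits their total weight; this is a fractional coloring with local demands in the sense of Kelly and Postle~\cite{KP}. Summing the weights gives a contradiction. Most of the remaining work is needed to avoid losing a single color.

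\paragraph{Organization.}
Section~\ref{sec:prelim} lists the tools we quote. Section~\ref{sec:hom} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:color}, which is proved in Section~\ref{sec:color}. Section~\ref{sec:remarks} contains open problems.

\section{Preliminaries}\label{sec:prelim}
We write $N[v]=N(v)\cup\{v\}$, $X+v=X\cup\{v\}$ and $X-v=X\setminus\{v\}$. The independence number of $G[X]$ is $\alpha(X)$. For a weight function $h$, put $h(X)=\sum_{v\in X}h(v)$.

\begin{theorem}[Brooks~\cite{Brooks}]\label{thm:brooks}
If $k\ge3$, $\Delta(G)\le k$ and $\chi(G)>k$, then $G$ contains $K_{k+1}$.
\end{theorem}

\begin{theorem}[Caro~\cite{Caro}, Wei~\cite{Wei}]\label{thm:CW}
Every graph has an independent set of size at least $\sum_v\frac1{d(v)+1}$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.9 with $r=3$]{GHL}}]\label{lem:partition}
Fix $s,t\ge1$ and $\eps>0$, and let $n$ be large. Every $n$-vertex $K_{1,s,t}$-free graph $G$ with $\delta(G)\ge(\frac25+\eps)n$ has a vertex partition $A\cup B$ with $\Delta(G[A]),\Delta(G[B])\le\eps n$.
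\end{lemma}

\begin{fact}\label{fact:clique}
In a $K_{1,s,t}$-free graph, a clique $K$ with $|K|\ge s+1$ has at most $s+t-|K|$ common neighbors. In particular, $|K|\le s+t$.
\end{fact}
\begin{proof}
Otherwise any $s+1$ vertices of $K$ have $t$ common neighbors.
\end{proof}

\section{New values of the homomorphism threshold}\label{sec:hom}
Theorem~\ref{thm:main} follows from the lower bound in Theorem~\ref{thm:GHL} and the next two statements. (For $t\ge2s$, the lower bound in part (iii) is less than $1/3$.)

\begin{theorem}\label{thm:lower}
Let $s\ge2$. If $3s/2\le t\le2s-1$, then $\dhom(K_{1,s,t})\ge\frac{2s}{1+2s+2t}$. If $3s=2t+1$, then $\dhom(K_{1,s,t})\ge\frac25$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all $1\le s\le t$, we have $\dhom(K_{1,s,t})\le\max\{\frac25,\frac{s}{1+s+t}\}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lower}}
Indices in this subsection are taken modulo $5$. For a graph $X$ with a partition into nonempty sets $W_0,\dots,W_4$, let $X^*$ be obtained by joining $W_i$ completely to $W_{i+2}$ for every $i$. The following lemma adapts the construction in~\cite[Section 3.1]{GHL}.

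\begin{lemma}\label{lem:force}
Let $s\le t$ and let $X$ be $K_{1,s,t}$-free. Let $w_0,\dots,w_4>0$ have sum $1$. For each $j$, let $S_j$ be a random subset of $W_{j+2}\cup W_{j+3}$ with $\Delta(X[S_j])\le s-1$. Suppose that $\sum_jw_j\PP(x\in S_j)\ge\gamma$ for every $x\in V(X)$, and that $X^*$ has no homomorphism to a $K_{1,s,t}$-free graph. Then $\dhom(K_{1,s,t})\ge\gamma$.
\end{lemma}

\begin{proof}
Fix $C$, and take $L$ disjoint copies of $X$, where $L$ is large. A \emph{type} is a pair $(x,x')\in W_i\times W_{i+2}$ for some $i$. For every two copies, independently choose a uniformly random type $(x,x')$, and join $x$ in the earlier copy to $x'$ in the later one. Call these edges \emph{links}. A given set of at least $L/C^{|V(X)|}$ copies misses a given type with probability $e^{-\Omega(L^2)}$. So we can fix the links in such a way that every such set spans all types. Under a homomorphism to a graph $F$ with at most $C$ vertices, at least $L/C^{|V(X)|}$ copies are mapped identically. Their common map is a homomorphism $X^*\to F$, so $F$ contains $K_{1,s,t}$.

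Now add independent sets $R_j$ of size $\lfloor w_jN\rfloor$, where $N\to\infty$, and join $R_j$ completely to $R_{j+2}$. Assign an outcome of $S_j$ to each $y\in R_j$, so that every outcome has asymptotically its correct frequency, and join $y$ to this set in every copy of $X$. Since $W_i\ne\emptyset$, the hypothesis gives $w_{i+2}+w_{i+3}\ge\gamma$. The resulting graph therefore has $(1+o(1))N$ vertices and minimum degree at least $(\gamma-o(1))N$.

It remains to exclude $K_{1,s,t}$. The ends of a link have no common neighbor in $\bigcup_jR_j$. Any two copies are joined by just one link, and the graph of links is homomorphic to $C_5$. Hence no link lies in a triangle, and a copy of $K_{1,s,t}$ uses no link. The neighborhood of $y\in R_j$ induces disjoint copies of an outcome of $X[S_j]$ together with isolated vertices. It contains no $K_{1,s}$, so $y$ is not used either. A copy of $K_{1,s,t}$ would thus lie in one copy of $X$, which is impossible.
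\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each case we specify the data of Lemma~\ref{lem:force}. We then suppose that $X^*$ maps to a $K_{1,s,t}$-free graph $F$, and write $F_i$ for the image of $W_i$. Thus $F_i$ is disjoint from, and completely joined to, $F_{i+2}\cup F_{i+3}$.

\medskip\noindent\textbf{Case 1: $3s/2\le t\le2s-1$.}
Put $a=2(t-s)+1$, so that $s+1\le a\le2s-1$. Let $X$ consist of five disjoint cliques, with $|W_0|=a$ and $|W_i|=s$ for $i\ne0$. Let $S_j$ consist of a uniformly random $s$-subset of each of $W_{j+2}$ and $W_{j+3}$. Set
\[
w_0=w_2=w_3=\frac{a}{4s+a},\qquad w_1=w_4=\frac{2s-a}{4s+a}.
\]
Then $\sum_jw_j\PP(x\in S_j)=\frac{2s}{4s+a}=\frac{2s}{1+2s+2t}$ for every $x$. Fact~\ref{fact:clique}, applied to $F_0$, gives $|F_2\cup F_3|\le s+t-a$. Hence $|F_2\cap F_3|\ge t-s+1$. But then $(F_2\cap F_3)\cup F_1\cup F_4$ is a clique with at least $s+t+1$ vertices, a contradiction.

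\medskip\noindent\textbf{Case 2: $s=2a+1$ and $t=3a+1$, where $a\ge1$.}
For each $i$, take an $s$-clique $C_i\subseteq W_i$, a vertex $v_i\in W_i$, and two $2a$-cliques $A_i^+\subseteq W_{i+1}$ and $A_i^-\subseteq W_{i-1}$. All these are disjoint, and $X$ is obtained by joining $v_i$ to $A_i^+\cup A_i^-$. The components of $X$ have at most $2s-1$ vertices, so $X$ is $K_{1,s,t}$-free. Each $S_j:=W_{j+2}\cup W_{j+3}$ induces disjoint cliques of size at most $s$. We take $w_j=1/5$ and $\gamma=2/5$.

We keep the names $C_i,v_i,A_i^\pm$ for the images in $F$, and note two properties.
\begin{enumerate}[(1)]
\item No vertex of $F_i\cup F_{i+1}$ has $t$ neighbors in $F_i\cup F_{i+1}$, since this set is joined to $C_{i+3}$.
\item A clique $O\subseteq F_i\cap F_{i+1}$ has at most $a$ vertices, since $O\cup C_{i+2}\cup C_{i-1}$ is a clique. If $|O|=a$, then $F_{i-1}=C_{i-1}$, by Fact~\ref{fact:clique} applied to $O\cup C_{i+2}$.
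\end{enumerate}
A vertex of $C_i\cap C_{i+1}$ would have at least $2s-a-1=t$ neighbors in $C_i\cup C_{i+1}$. So $C_i\cap C_{i+1}=\emptyset$.

Suppose that $F_j=C_j$ for some $j$. Then $v_j\in C_j$, and (1) gives $|C_j\cup A_j^\pm|\le t$, that is, $|C_j\cap A_j^\pm|\ge a$. Applying (2) to $C_j\cap A_j^+$ gives $F_{j-1}=C_{j-1}$. Then $A_j^-\subseteq C_{j-1}$ cannot meet $C_j$, a contradiction. Hence always $|O|\le a-1$ in (2).

In particular, $Y=A_0^-\cup A_2^+\subseteq F_4\cup F_3$ has at least $4a-(a-1)=t$ vertices. It is joined to $v_0$, $v_2$ and $A_0^+$, and $v_0$ is joined to $A_0^++v_2$. This gives a $K_{1,s,t}$ unless $v_2\in A_0^+\subseteq F_1$. But $v_2$ is joined to $C_0\cup A_2^-\subseteq F_0\cup F_1$, which has at least $s+2a-a=t$ vertices by (2). This contradicts (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}[Proof of Theorem~\ref{thm:upper}, assuming Theorem~\ref{thm:color}]
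Put $\gamma=\max\{\frac25,\frac s{1+s+t}\}$. Let $G$ be $K_{1,s,t}$-free, with $n$ vertices and $\delta(G)\ge(\gamma+3\eps)n$. We show that $\chi(G)\le s+t$ when $n$ is large. As the target we can then take the disjoint union of $K_{s+t}$ and the finitely many smaller $K_{1,s,t}$-free graphs.

Take the partition $A\cup B$ from Lemma~\ref{lem:partition}. Every vertex has at least $(\gamma+2\eps)n$ neighbors in the opposite part. Hence $|A|,|B|\le3n/5$, and every vertex is adjacent to more than two thirds of the opposite part.

Let $v\in A$. Any $s$ neighbors of $v$ in $A$ have fewer than $t$ common neighbors in $N_B(v)$. Thus $2s$ neighbors of $v$ in $A$ would send at most $(s-1)|N_B(v)|+O_{s,t}(1)$ edges to $N_B(v)$. But each of them is adjacent to at least half of $N_B(v)$. So $v$ has fewer than $2s$ neighbors in $A$. It follows that only $O_{s,t}(1)$ vertices of $N_B(v)$ have $s$ or more neighbors in $N_A(v)$.

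Choose $y\in B$ uniformly at random, and let $S$ be the set of vertices of degree at most $s-1$ in $G[N_A(y)]$. Then $\PP(v\in S)\ge(\gamma+\eps)n/|B|>2/3$ for all $v\in A$. Apply Theorem~\ref{thm:color} to $G[A]$, and symmetrically to $G[B]$, to obtain
\[
\chi(G)\le\frac{s|B|+s|A|}{(\gamma+\eps)n}<\frac s\gamma\le1+s+t.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:color}}\label{sec:color}
Put $k=\lfloor s/p\rfloor\ge s$, and let $G$ be a counterexample with as few vertices as possible. Then $\chi(G)>k$ and $\delta(G)\ge k$, so $p<1$. By deleting vertices from $S$ at random, we may assume that $\PP(v\in S)=p$ for all $v$. Throughout this section,
\[
T=V(G)\setminus S,\qquad q=1-p,\qquad \mu=k+1-s,\qquad k=2m+\nu\ \text{ with }\nu\in\{0,1\}.
\]
The \emph{excess} of $v$ is $e(v)=d(v)-k$, and $v$ is \emph{low} if $e(v)=0$. Let $M=\max_ve(v)$ and $\kappa(v)=k+1-3e(v)$.

\subsection{Local bounds}
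\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}[(a)]
\item $\EE\bigl[\,|N[v]\cap T|\bigm|v\in T\bigr]<q\kappa(v)$ for every vertex $v$.
\item $\sum_{v\in X}1/\kappa(v)<\alpha(X)$ for every nonempty vertex set $X$.
\item Suppose that $v\in C\subseteq B$ and that $B\subseteq N[w]$ for all $w\in C$. Then $|C|\le\mu-1-e(v)$ or $|B|\le k-e(v)$. In particular, a clique containing $v$ has at most $k-e(v)$ vertices.
\item $1\le M\le\mu-2$, $\,2\mu+M\le k-1$ and $3\mu\le k+2$. Hence $k\ge3M+5\ge8$, and $\kappa(v)\ge6$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\PP(v,w\in T)=\PP(v,w\in S)-(2p-1)$, we have
\begin{equation}\label{eq:pairs}
\sum_{w\in N[v]}\PP(v,w\in T)\le sp-(2p-1)(d(v)+1).
\end{equation}
As $s<p(k+1)$ and $2p-1>3q^2$, the right side is less than $q^2\kappa(v)$. This proves (a). Part (b) follows by applying Theorem~\ref{thm:CW} to $G[X\cap T]$, taking expectations, and using (a) with Jensen's inequality.

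For (c), write $e=e(v)$. If $v\in S$, then $|N[v]\cap T|\ge\mu+e$. On the other hand,
\[
\EE|N[v]\cap T|=q(k+1+e)<\mu+qe\le p(\mu+e)+q(\mu-e).
\]
So some outcome has $v\in T$ and $|N[v]\cap T|\le\mu-1-e$. If $C\subseteq T$ in this outcome, the first alternative holds. Otherwise $|B\cap S|\le s$, and $|B|\le s+\mu-1-e=k-e$.

The same outcome shows that $e(v)\le\mu-2$. The left side of \eqref{eq:pairs} is at least $q$, so $0<d(v)\le(s-1)p/(2p-1)<2(s-1)$. Thus $k+M\le2s-3$, which is $2\mu+M\le k-1$. The inequality $2k<3s$ gives $3\mu\le k+2$. Finally, $k\ge5$ and $G$ has no $K_{k+1}$ by (c), so $M\ge1$ by Theorem~\ref{thm:brooks}.
\end{proof}

Put
\[
\theta=\frac1{k-2},\qquad\beta=\frac3{2(k+1)},\qquad\lambda=1-\frac{\nu\theta}2,\qquad h(v)=\frac2{3\kappa(v)}+\frac\theta3.
\]
Then $h(v)=\theta$ if $e(v)=1$, and $h(v)=\theta-\frac{2\theta}{k+1}$ if $v$ is low. By Lemma~\ref{lem:local}(b),
\begin{equation}\label{eq:h}
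h(X)\le\tfrac23\alpha(X)+\tfrac\theta3|X|.
\end{equation}
A clique $K$ is \emph{heavy} if $h(K)>1$. A low vertex in a heavy clique is \emph{special}. Let $g(v)=\beta$ if $v$ is special, and $g(v)=h(v)$ otherwise. Since $k\ge8$ and $\kappa\ge6$, we have $\theta\le\beta\le\frac16$ and $g\le\frac19+\frac\theta3$.

\begin{lemma}\label{lem:heavy}
Let $K$ be a heavy clique.
\begin{enumerate}[(a)]
\item $|K|\ge k-1$, and every vertex of $K$ has excess at most $1$.
\item If $z\notin K$ and $D\subseteq N(z)\cap K$, then $|D|\le m$. Moreover, $|D|\le\mu-2$ unless all vertices of $D$ are low.
\item A special vertex lies in only one heavy clique.
\item If $u\in K$ is special, $B\subseteq N[u]$, and $B\cap K\subseteq N(z)$ for some $z\notin K$, then $g(B)\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:h} and Lemma~\ref{lem:local}(c). For (b), apply Lemma~\ref{lem:local}(c) to $D\subseteq K+z$. It gives $|D|\le\mu-2$ if $D$ has a vertex of excess $1$, and $|D|\le\mu-1\le k/2$ if $|K|=k$. In the remaining case, $|K|=k-1$ and $D$ consists of low vertices. Then $1<h(K)\le1+\theta-\frac{2\theta|D|}{k+1}$, so again $|D|\le k/2$.

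Two heavy cliques through a low vertex share at least $k-3>m$ vertices, so (b) implies (c). In (d) we have $|B\setminus K|\le2$, and therefore
\[
g(B)\le\frac29+\frac{2\theta}3+m\beta=\frac{35}{36}+\frac{2\theta}3-\frac\beta2-\frac{\nu\beta}2\le\lambda.\qedhere
\]
\end{proof}

\subsection{Optimal states and clubs}
Let $J=\{1,\dots,m\}$ if $k$ is even, and $J=\{0,1,\dots,m\}$ if $k$ is odd. Put $k_0=1$ and $k_j=2$ for $j\ge1$. A \emph{state} is a family $(V_j)_{j\in J}$ of disjoint vertex sets with $\chi(G[V_j])\le k_j$. A vertex in none of these sets is a \emph{hole}. Every state has a hole, since $\chi(G)>k$.

Call a component odd or even according to its number of vertices. Let $\Phi$ be the total number of odd components of $G[V_1],\dots,G[V_m]$, minus the number of holes. A state is \emph{optimal} if it maximizes $\Phi$, subject to this has the fewest holes, and subject to both has the fewest edges inside the sets $V_j$. In particular:
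\begin{enumerate}
\item[$(*)$] Starting from an optimal state, one cannot reduce the number of holes by one while reducing the number of odd components by at most one.
\end{enumerate}
Note that adding to $V_j$ a vertex with at most two neighbors there reduces the number of odd components by at most one.

\begin{lemma}\label{lem:hole}
Let $v$ be a hole of an optimal state and let $j\in J$. Then $v$ has at least $k_j$ neighbors in $V_j$. If it has exactly $k_j$, then the component $Z$ of $G[V_j+v]$ containing $v$ is an edge when $j=0$, and an odd cycle when $j\ge1$. In that case, replacing $V_j$ by $V_j+v-w$ gives an optimal state for every $w\in Z$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from $(*)$. Let $j\ge1$, and suppose that $v$ has at most two neighbors in $V_j$. By $(*)$, it has exactly two and lies on an odd cycle $Z$ of $G[V_j+v]$.

If $Z$ is not a component, walk along it from $v$ to the first vertex $y$ of degree at least $3$ in $G[V_j+v]$. Every cycle through $v$ contains $y$. Hence $G[V_j+v-y]$ is bipartite, and it has fewer edges than $G[V_j]$. Only one component has changed, and it has been replaced by components of the same total order. So $\Phi$ has not decreased, contradicting optimality. Thus $Z$ is a component. The last assertion holds because $Z-w\cong Z-v$.
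\end{proof}

In the equality case we say that $v$ is \emph{tight at $j$}, and call the replacement a \emph{swap} of $v$ with $w$. For every hole $v$ of an optimal state,
\begin{equation}\label{eq:tight}
\sum_{j\in J}\bigl(|N(v)\cap V_j|-k_j\bigr)\le e(v),
\end{equation}
and all terms are nonnegative. So $v$ is tight at all but at most $e(v)$ indices.

Fix an optimal state $\sigma_\rho$ with a hole $\rho$. Starting from $U=\{\rho\}$, we grow a set $U$ together with an optimal state $\sigma_v$ for each $v\in U$, in which $v$ is a hole. Suppose that $v\in U$ is tight at $j$ in $\sigma_v$, and that the corresponding component $Z$ meets $U$ only in $v$. We then call $Z$ a \emph{$j$-club} with \emph{parent} $v$. We add each $w\in Z-v$ to $U$ as a child of $v$, and obtain $\sigma_w$ from $\sigma_v$ by swapping $v$ with $w$. Repeat this for as long as possible. Then
\begin{equation}\label{eq:capacity}
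\sum_{\text{clubs }Z}(|Z|-1)=|U|-1.
\end{equation}

Let $Z$ be a club with parent $z_0$, and let $v\in U$. If $v$ equals or descends from some $z\in Z-z_0$, put $\pi_Z(v)=z$. Otherwise put $\pi_Z(v)=z_0$. A swap replaces one component of $G[V_j]$ by another and leaves all other components intact. By induction on the construction, every $\sigma_v$ therefore has the following form:
\begin{itemize}
\item the vertices outside $U$ are placed as in $\sigma_\rho$;
\item for each $j$-club $Z$, the set $Z-\pi_Z(v)$ is a component of $G[V_j]$, and these sets, taken over all clubs, partition $U-v$.
\end{itemize}

If $v$ is tight at $j$ in $\sigma_v$, then by maximality its neighbors in $V_j$ lie in $Z-\pi_Z(v)$ for one $j$-club $Z$. When $j\ge1$, we say that $v$ \emph{visits} $Z$, and write $Q_Z$ for the set of visitors. Every vertex of $Z$ is a visitor. Label the cycle as $Z=z_0z_1\cdots z_{2a}$, where $z_0$ is the parent and indices are taken modulo $2a+1$. The \emph{classes} of $Z$ are the sets $C_i=\{v\in Q_Z:\pi_Z(v)=z_i\}$. Inspecting $\sigma_w$ gives the following.
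\begin{enumerate}
\item[$(\dagger)$] If $w\in C_i$, then its neighbors in $Z-z_i$ are $z_{i-1}$ and $z_{i+1}$. It has at most one neighbor in each other $j$-club, and none in $V_j\setminus U$.
\end{enumerate}

\begin{lemma}\label{lem:clique}
Each $C_i\cup C_{i+1}$ is a clique. Hence $Q_Z$ is a clique if $a=1$, and $\alpha(Q_Z)\le a$ in general.
\end{lemma}

\begin{proof}
Suppose that $u\in C_i$ and $w\in C_{i-1}\cup C_i\cup C_{i+1}$ are distinct and nonadjacent. By $(\dagger)$, the vertex $w$ is not in $Z-z_i$ and has one or two neighbors there. So $w\notin V_j$ in $\sigma_u$. In this state, swap $u$ with a neighbor of $w$ in $Z-z_i$. Now $w$ has at most one neighbor in each component of $G[V_j]$, and none in an odd component. Moving $w$ to $V_j$ therefore gives a state and creates an odd component. As $w$ came from $V_0$ or from an even component, $\Phi$ increases, a contradiction.
\end{proof}

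\subsection{Long clubs}
A club $Z=z_0\cdots z_{2a}$ is \emph{long} if $a\ge2$. In this subsection $Z$ is a fixed long $j$-club.

\begin{lemma}\label{lem:classes}
Let $u\in C_{i-1}$.
\begin{enumerate}[(a)]
\item $|C_i|\le1+e(u)+e(z_{i+1})$.
\item $C_i-z_i$ contains at most $2e(u)$ low vertices.
\end{enumerate}
The same holds with $i-1$ and $i+1$ interchanged.
\end{lemma}

\begin{proof}
Work in $\sigma_u$, and put $z=z_{i+1}$ and $X=C_i-z_i$. On the induced cycle $Z-z_{i-1}+u$, each vertex of the clique $X$ is adjacent exactly to the three consecutive vertices $u,z_i,z$. In particular, $X\subseteq\bigcup_{r\ne j}V_r$. Note that $u$ and $z$ are nonadjacent.

(a) Swapping $u$ with $z$ changes only $V_j$, and the roles of $u$ and $z$ are symmetric in what follows. For $r\ne j$ and $v\in\{u,z\}$, put $x_r(v)=|N(v)\cap V_r|-k_r\ge0$. By \eqref{eq:tight}, it suffices to show that $|X\cap V_r|\le x_r(u)+x_r(z)$.

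Suppose not. As $|X\cap V_r|\le k_r\le2$, we may assume that $x_r(u)=0$. Swap $u$ with some $w\in X\cap V_r$. If $x_r(z)=0$, then $z$ now has $k_r-1$ neighbors in $V_r$. Otherwise $x_r(z)=1$, and $X\cap V_r$ was an edge $ww'$. Then $z$ now has two neighbors in $V_r$, exactly one of which lies in the component $\{u,w'\}$. In both cases we can move $z$ to $V_r$, losing at most one odd component. After that, $w$ has at most one neighbor in each component of $G[V_j]$, by $(\dagger)$. So we can add $w$ to $V_j$, and the original odd components of $G[V_j]$ are untouched. This contradicts $(*)$.

(b) Let $w\in X\cap V_r$ be low. If $u$ is tight at $r$, swap it with $w$. The low hole $w$ is then tight at $j$. But it is adjacent to $z$, an inner vertex of the path $Z-z_{i-1}$, contrary to Lemma~\ref{lem:hole}. So $r$ is one of at most $e(u)$ indices, and each $V_r$ contains at most two vertices of $X$.
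\end{proof}

The main estimate for long clubs is the following.

\begin{lemma}\label{lem:long}
$g(Q_Z)\le1+(a-1)\lambda$.
\end{lemma}

\begin{proof}
Write $c_i=|C_i|$ and $e_i=e(z_i)$. Call $C_i\cup C_{i+1}$ a \emph{pair} and $B_i=C_{i-1}\cup C_i\cup C_{i+1}$ a \emph{triple}. Any triple can be completed to a partition of $Q_Z$ by $a-1$ pairs. Call $C_i$ \emph{small} if $c_i\le\mu-1-e_i$, and \emph{large} otherwise. Lemmas~\ref{lem:classes}(a) and~\ref{lem:local}(c) give
\begin{equation}\label{eq:sizes}
c_i\le1+e_{i-1}+e_{i+1}\le2M+1,\qquad\text{and}\qquad|B_i|\le k-e_i\ \text{ if $C_i$ is large}.
\end{equation}
We use the inequalities of Lemma~\ref{lem:local}(d) freely. If $k=11$, then $\kappa$ takes only the values $12,9,6$, so Lemma~\ref{lem:local}(b) has a margin of $1/36$. In that case, for nonempty $X$,
\begin{equation}\label{eq:eleven}
h(X)\le\frac23\alpha(X)-\frac1{54}+\frac{|X|}{27}.
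\end{equation}

\begin{claim}\label{cl:pair}
Every pair $P$ satisfies $|P|\le k-2$ and $h(P)\le\lambda$. Moreover, $|P|\le8$ if $k=11$, and $|P|\le k-4$ if $k\ge13$ is odd.
\end{claim}
\begin{poc}
Let $f,f'$ be the minimum excesses in the two classes of $P$. By Lemma~\ref{lem:classes}(a),
\[
|P|\le2+f+f'+2M.
\]
If $|P|\ge k-1$, then $f,f'\le1$ by Lemma~\ref{lem:local}(c), and $|P|\le2M+4\le k-2$, a contradiction. Together with \eqref{eq:h}, this proves the claim for even $k$.

If $k=9$, then $M=1$, so $|P|\le6$ and $h(P)\le6/7<\lambda$. If $k=11$ and $|P|\ge9$, then $f+f'\ge3$. As $M\le2$, no vertex of $P$ is low, which contradicts Lemma~\ref{lem:local}(b). So $|P|\le8$, and \eqref{eq:eleven} gives $h(P)\le17/18=\lambda$.

Let $k\ge13$ be odd and suppose that $|P|\ge k-3$. Then $f+f'\ge k-5-2M\ge4$, where for $k=13$ we use $M\le2$. Each class has at most $2M+1\le\frac23|P|$ vertices, and hence at least $|P|/3$. The average excess on $P$ is therefore at least $4/3$, and the average of $\kappa$ is at most $k-3$. By convexity, $\sum_{v\in P}1/\kappa(v)\ge1$, again contradicting Lemma~\ref{lem:local}(b). Thus $|P|\le k-4$ and $h(P)\le1-\frac23\theta$.
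\end{poc}

\begin{claim}\label{cl:special}
If $C_i$ contains a special vertex, then $g(B_i)\le\lambda$.
\end{claim}
\begin{poc}
Let $u\in C_i$ be special, with heavy clique $K$. Both $B_i$ and $K$ lie in $N[u]$, so $|B_i\setminus K|\le2$ and $z_{i\pm2}\notin K$. As $z_{i-1}$ and $z_{i+1}$ are nonadjacent, we may assume that $z_{i-1}\notin K$. Then $B_i\cap K$ is the union of
\[
D=(C_{i-1}\cup C_i)\cap K\subseteq N(z_{i-1})\qquad\text{and}\qquad D'=C_{i+1}\cap K\subseteq N(z_{i+2}).
\]
If $D'=\emptyset$, we are done by Lemma~\ref{lem:heavy}(d).

Otherwise $C_{i+1}$ has a vertex of excess at most $1$. By Lemma~\ref{lem:classes}(b), the class $C_i$ has at most three low vertices, and only one if $z_{i+1}$ is low. The same lemma, applied with $u$, shows that $C_{i\pm1}-z_{i\pm1}$ has none. So $D\cup D'$ has at most three low vertices. Lemma~\ref{lem:heavy}(b) now gives $|B_i\cap K|\le\max\{2\mu-4,\mu+1\}$.

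For $k=8,9,10$ we have $M=1$ and $g\le\beta$, and $|B_i|$ is at most $6,6,7$, respectively. Thus $g(B_i)$ is at most $1,\frac9{10},\frac{21}{22}$, as required. For $k\ge11$, the bound $\mu\le\lfloor(k+2)/3\rfloor$ gives $|B_i\cap K|\le(2k-7)/3$. Hence
\[
g(B_i)\le\frac29+\frac{2\theta}3+\frac{2k-7}3\,\theta+3(\beta-\theta)=\frac89-\frac{10\theta}3+3\beta\le1-\frac\theta2.
\]
The last inequality rearranges to $2(k-8)^2+81\ge0$.
\end{poc}

A pair containing a special vertex lies in a triple covered by Claim~\ref{cl:special}. So the two claims give $g(P)\le\lambda$ for every pair. If $Q_Z$ has a special vertex, they also give $g(Q_Z)\le a\lambda$. We may therefore assume that $g=h$ on $Q_Z$.

\medskip\noindent\textbf{Case 1: $M=1$.}
By \eqref{eq:sizes}, we have $|B_i|\le7$ if $e_i=0$. If $e_i=1$, then $|B_i|\le k-1$ when $C_i$ is large, and $|B_i|\le\mu+4\le k-1$ when it is small. Summing over all triples and using $h\le\theta$ gives $h(Q_Z)\le(2a+1)(k-1)\theta/3$. This is at most $1+(a-1)\lambda$ precisely when $a(2k-8-3\nu)\ge2k-2-3\nu$, which holds for $a\ge2$ and $k\ge8$.

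\medskip\noindent\textbf{Case 2: $M\ge2$.}
Now $\mu\ge4$ and $k\ge11$. We first find a triple with at most $k-2$ vertices. Suppose there is none. Then $e_i\le1$ for every large class. If all classes were large, every triple would have at most $9\le k-2$ vertices. So some $C_i$ is small. If $C_{i+2}$ were small too, then \eqref{eq:sizes} would give $|B_{i+1}|\le2\mu-1\le k-2$. The same applies to $C_{i-2}$. Hence $e_{i\pm2}\le1$, and
\[
|B_i|\le\mu-1-e_i+2(2+e_i)\le\mu+M+3\le k-2,
\]
a contradiction.

Complete such a triple to a partition by $a-1$ pairs. If $k$ is even, then $|Q_Z|\le a(k-2)$. If $k\ge13$ is odd, then $|Q_Z|\le a(k-2)-2(a-1)$. In both cases \eqref{eq:h} finishes the proof.

Finally let $k=11$, so that $M=2$ and $\mu=4$. Suppose that $c_{i-1}+c_i=c_{i+1}+c_{i+2}=8$ for some $i$. A pair with a small class has at most $\mu+M=6$ vertices, so $C_i$ and $C_{i+1}$ are large. Each has at least $8-5=3$ vertices, so $|B_i|,|B_{i+1}|\ge11$ and $e_i=e_{i+1}=0$. But then $c_{i-1},c_i\le3$, a contradiction. Thus no two consecutive pairs of our partition both have size $8$, and $|Q_Z|\le9+7(a-1)+a/2$. Now \eqref{eq:eleven} gives $h(Q_Z)\le(17a+1)/18=1+(a-1)\lambda$.
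\end{proof}

\subsection{The unpaired color}
Call a heavy clique $K$ \emph{closed} if it contains a special vertex $u\in U$ such that every club $Z$ visited by $u$ is a triangle with $Q_Z\subseteq K$. Then $K$ contains $u$ and its $2m$ neighbors in $V_1\cup\dots\cup V_m$ in the state $\sigma_u$. By Lemma~\ref{lem:local}(c), it follows that $k$ is odd, $|K|=k$, $K\subseteq U$, and all vertices of $K$ are low. Each $w\in K$ is tight at every index and has a neighbor in $Z-\pi_Z(w)$ for each of these $m$ triangles. So it visits these triangles and no other club.

Let $A$ be the union of the closed cliques; they are disjoint by Lemma~\ref{lem:heavy}(c). A low vertex $z\in U\setminus A$ visits none of their triangles, so in $\sigma_z$ all its neighbors in $A$ lie in $V_0$. Hence
\begin{equation}\label{eq:oneneighbor}
\text{a low vertex of $U\setminus A$ has at most one neighbor in $A$.}
\end{equation}

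For the rest of this subsection, $k$ is odd. In each long club $z_0\cdots z_{2a}$, \emph{mark} the $a-1$ vertices $z_1,z_3,\dots,z_{2a-3}$. Let $Y$ be the set of unmarked vertices $v\in U$ that are tight at $0$ in $\sigma_v$. Note that $A\subseteq Y$. Put $\kappa'(v)=k+1$ if $v$ is low and $\kappa'(v)=k-2$ otherwise, so that $\kappa'\ge\kappa$.

\begin{lemma}\label{lem:odd}
The number of $0$-clubs is at least $\dfrac{|A|}k+\displaystyle\sum_{v\in Y\setminus A}\frac1{\kappa'(v)}$.
\end{lemma}

\begin{proof}
We compare both quantities with $\alpha(Y)$. In $\sigma_\rho$, the number of $0$-clubs is $|V_0\cap U|$. Let $I\subseteq Y$ be independent. It has no neighbors in $V_0\setminus U$. So we obtain a state by replacing $V_0\cap U$ with $I$ and deleting $I$ from $V_1,\dots,V_m$.

From each path $z_1\cdots z_{2a}$ we delete only vertices of even index and possibly $z_{2a-1}$. A deleted vertex of even index leaves an odd path just before it, and deleting $z_{2a-1}$ isolates $z_{2a}$. Thus every deleted vertex creates its own odd component. Taking the change in the number of holes into account, $\Phi$ increases by at least $|I|-|V_0\cap U|$. Hence $|V_0\cap U|\ge\alpha(Y)$.

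We next bound $\alpha(Y)$ from below. Each vertex of a closed clique has exactly one neighbor outside that clique. Let $D$ be a component of $G[A]$, and let $\partial D$ be the set of its neighbors outside $D$. Contracting its cliques gives a connected multigraph.
\begin{itemize}
\item If this multigraph has a cycle, orient a spanning unicyclic subgraph so that every out-degree is $1$. In $G$, the tails of these edges form an independent set that meets every clique of $D$ and has no neighbor outside $D$.
\item If it is a tree, take any $z\in\partial D$ and a neighbor $u\in D$ of $z$, and orient the tree towards the clique of $u$. The tails together with $u$ form an independent set that meets every clique of $D$. Its only neighbor outside $D$ is $z$.
\end{itemize}
So an independent set $I\subseteq Y\setminus A$ can be extended by $|A|/k$ vertices of $A$, provided that $\partial D\not\subseteq I$ for every $D$ of the second kind.

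Fix an outcome $T$ and put $W=T\cap(Y\setminus A)$. We form a graph $F$ from $G[W]$ by ensuring an edge inside $\partial D$ for each $D$ of the second kind with $\partial D\subseteq W$. Say that $D$ has $r$ cliques. Each contains at least $k-s=\mu-1\ge2$ vertices of $T$, and only $2(r-1)$ vertices of $D$ have no neighbor in $\partial D$. So two distinct vertices of $T\cap D$ have neighbors $z,z'\in\partial D$. If $z\ne z'$, use the edge $zz'$. If $z=z'$, then $z$ is not low by \eqref{eq:oneneighbor}, and we join $z$ to any other vertex of $\partial D$. One exists by Lemma~\ref{lem:heavy}(b), because some clique of $D$ sends at least $k-1$ edges to $\partial D$. Every independent set of $F$ can now be extended as above.

Put $f(v)=1/(q\kappa'(v))$, and note that $f$ is largest on vertices that are not low. Charge each added edge to the two edges from $T\cap D$ used to choose it. This gives
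\[
\sum_{v\in W}f(v)^2(d_F(v)+1)\le\sum_{v\in W}f(v)^2|N[v]\cap T|.
\]
By Theorem~\ref{thm:CW} and the inequality $1/x\ge2f-f^2x$,
\[
\alpha(Y)-\frac{|A|}k\ge\sum_{v\in W}\bigl(2f(v)-f(v)^2|N[v]\cap T|\bigr).
\]
By Lemma~\ref{lem:local}(a), the expectation of the right side is at least $\sum_{v\in Y\setminus A}1/\kappa'(v)$.
\end{proof}

\subsection{The final count}
\begin{proof}[Proof of Theorem~\ref{thm:color}]
Give each club $Z$ a charge of $|Z|-1$, and distribute it as follows.
\begin{enumerate}[(R1)]
\item A triangle for which $Q_Z$ is a closed clique gives $2/k$ to each visitor.
\item Any other triangle for which $Q_Z$ lies in a heavy clique gives $2/\kappa(v)$ to each visitor $v$.
\item Every remaining triangle, and every long club, gives $2g(v)$ to each visitor $v$. If $k$ is odd, a long club also gives $\theta$ to each of the $a-1$ vertices it marked.
\item If $k$ is odd, the $0$-clubs together give $1/k$ to each vertex of $A$, and $1/\kappa'(v)$ to each $v\in Y\setminus A$.
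\end{enumerate}
There is enough charge for these rules. This is clear for (R1). It follows from Lemmas~\ref{lem:local}(b) and~\ref{lem:clique} for (R2), from Lemma~\ref{lem:long} for long clubs, and from Lemma~\ref{lem:odd} for (R4). Consider a triangle in (R3). If $Q_Z$ has no special vertex, then $g(Q_Z)=h(Q_Z)\le1$, because $Q_Z$ is not heavy. If it has a special vertex $u$, then it also has a vertex outside the heavy clique of $u$, and Lemma~\ref{lem:heavy}(d) gives $g(Q_Z)\le1$.

We claim that every $v\in U$ receives at least $1$. A vertex of $A$ receives $(2m+1)/k=1$. A special vertex outside $A$ visits $m$ clubs. Its unique heavy clique is not closed, so at least one of these clubs follows (R3). It therefore receives at least
\[
\frac{2(m-1)+3+\nu}{k+1}=1.
\]

Now suppose that $v$ is not special, and write $e=e(v)$ and $\kappa=\kappa(v)$. It receives $2h(v)$ from each club it visits; under (R2) this is because $e=1$. By convexity,
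\[
h(v)\ge\frac1{\frac23\kappa+\frac13(k-2)}=\frac1{k-2e}.
\]
If $k$ is even, or if $v$ is not tight at $0$ in $\sigma_v$, then \eqref{eq:tight} shows that $v$ visits at least $(k-2e)/2$ clubs, which suffices. Otherwise $v$ is marked or lies in $Y\setminus A$, so it receives an extra amount of at least $1/\kappa'(v)$. It visits at least $m-e$ clubs, which give it at least
\[
(k-1-2e)h(v)=1-\theta+\frac{2(e-2)}3\Bigl(\frac1\kappa-\theta\Bigr).
\]
The last term is nonnegative if $e\ge1$, and is at least $\theta-\frac1{k+1}$ if $e=0$. So the displayed amount is at least $1-1/\kappa'(v)$, and the claim follows.

The vertices thus receive at least $|U|$ in total, whereas the total charge is $|U|-1$ by \eqref{eq:capacity}. This contradiction proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem~\ref{thm:main} does not determine $\dhom(K_{1,s,t})$ when $t\ge3s/2$. Below minimum degree $2n/5$, the graph need not be close to bipartite, and different parts of it can share colors. In the smallest case our bounds are $4/11$ and $2/5$.

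\begin{problem}
Is $\dhom(K_{1,2,3})=4/11$?
\end{problem}

The condition $p>2/3$ in Theorem~\ref{thm:color} is exactly what our application needs, but we do not know whether it is best possible.

\begin{problem}
Find the least $p_0\ge1/2$ such that Theorem~\ref{thm:color} holds for all $s$ and all $p>p_0$.
\end{problem}

\end{document}
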